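\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,chngcntr}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\counterwithout{subsection}{section}
\counterwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}
\newtheorem{icor}[ithm]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\shO}{\mathscr O}
\newcommand{\Dmod}{\mathscr D}
\newcommand{\uh}{\underline h}
\DeclareMathOperator{\HRH}{HRH}
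\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}
\title{A Sharp Converse to Partial Poincar\'e Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dirks, Olano and Raychaudhury proved that a variety $Z$ with Hodge rational homology level $\HRH(Z)\geq k$ satisfies Poincar\'e duality up to Hodge degree $k$. They proved the converse when $Z$ is proper and is a rational homology manifold outside a finite set. We show that the converse fails once this set is allowed to be a line, and we prove a replacement for quasi-projective varieties with arbitrary singularities. Duality on one general hypersurface section, or on its complement, determines $\HRH(Z)$ up to an explicit error, which is optimal in every degree at least three and vanishes in large degree. In particular, $Z$ is a rational homology manifold if and only if the complement of a general cubic section satisfies Poincar\'e duality. For projective $Z$, we read off $\HRH(Z)$ from two Hodge--Du Bois diamonds.
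\end{abstract}

\maketitle

\section{Introduction}

Let $Z$ be a complex variety (a reduced, separated scheme of finite type) of pure dimension $d\geq1$. Cup product and evaluation on the fundamental class give pairings of mixed Hodge structures
\[H^{d-i}(Z,\QQ)\times H_c^{d+i}(Z,\QQ)\to\QQ(-d).\]
We say that $Z$ \emph{satisfies Poincar\'e duality} if they are all perfect. This holds when $Z$ is a rational homology manifold, which is a local condition. This article asks how much of the local condition can be recovered from the global one.

Both conditions can be graded by the Hodge filtration. On the local side, the Du Bois complexes of $Z$ are related to their Grothendieck duals by morphisms $\phi^p\colon\underline\Omega_Z^p\to\mathbb D_Z(\underline\Omega_Z^{d-p})[-d]$. The invariant $\HRH(Z)$ of \cite{DOR} is the supremum of the $k\geq-1$ such that $\phi^p$ is a quasi-isomorphism for $0\leq p\leq k$; this is condition $D_k$ of \cite{PP}. It is infinite exactly when the locus $Z_{\rm nRS}$ where $Z$ is not a rational homology manifold is empty. Here is its global counterpart.

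\begin{definition}
The \emph{Poincar\'e duality level} $\PD(Z)$ is the supremum of the $k\geq-1$ such that the pairing
\[\Gr_F^{d-p}H^{d-i}(Z)\times\Gr_F^pH_c^{d+i}(Z)\to\CC\]
is perfect for all $i$ and all $0\leq p\leq k$.
\end{definition}

In this notation, the partial Poincar\'e duality theorem of Dirks, Olano and Raychaudhury \cite[Thm.~A]{DOR} says that $\HRH(Z)\leq\PD(Z)$ if $Z$ embeds in a smooth variety, with equality if moreover $Z$ is proper and $Z_{\rm nRS}$ is finite.

\medskip
\noindent{\bf The converse for arbitrary singularities.}
Let $\HRH_x(Z)$ be the level of a small Zariski neighborhood of $x$. If $\HRH(Z)<\infty$, set
\[\Sigma(Z)=\{x\in Z\mid\HRH_x(Z)=\HRH(Z)\}.\]
This is a nonempty closed subset of $Z_{\rm nRS}$. For $Z\subseteq\PP^N$ locally closed, we call a hypersurface \emph{general} if it is smooth and transversal to a Whitney stratification of $\PP^N$ in which $Z$ is a union of strata.

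\begin{ithm}\label{A}
Let $Z\subseteq\PP^N$ be locally closed and pure dimensional, with $\HRH(Z)<\infty$ and $s=\dim\Sigma(Z)$. Let $D$ be a general hypersurface of degree $m\geq3$.
\begin{enumerate}
\item We have
\[\HRH(Z)\leq\PD(Z\setminus D)\leq\HRH(Z)+\Bigl\lfloor\frac sm\Bigr\rfloor.\]
\item If $s\geq1$, then
\[\HRH(Z)\leq\PD(Z\cap D)\leq\HRH(Z)+\Bigl\lfloor\frac{s-1}m\Bigr\rfloor.\]
\end{enumerate}
Each statement also holds for $m\in\{1,2\}$ when its error term is zero.
\end{ithm}

\begin{icor}\label{B}
Let $Z\subseteq\PP^N$ be locally closed and pure dimensional, and let $D$ be a general hypersurface of degree $m$.
\begin{enumerate}
\item If $m\geq\dim Z_{\rm nRS}$, then $\HRH(Z)=\min\{\PD(Z),\PD(Z\cap D)\}$.
\item If $m\geq3$, the following are equivalent: $Z$ is a rational homology manifold; $Z$ and $Z\cap D$ satisfy Poincar\'e duality; $Z\setminus D$ satisfies Poincar\'e duality.
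\item These equivalences hold for $m=2$ if $Z$ is projective and $\QQ_Z[d]$ is perverse, for instance if $Z$ is a projective local complete intersection.
\end{enumerate}
\end{icor}

The next theorem shows that the hypersurface cannot be omitted. It also shows that both error terms, the condition $m\geq3$ in Theorem~\ref{A}(1), and the degrees in Corollary~\ref{B}(1) and (3) are optimal.

\begin{ithm}\label{C}
For all $h\geq-1$ and $s\geq1$ there are embedded projective varieties $Z_1,Z_2,Z_3$ with hypersurface singularities, with $\HRH(Z_a)=h$ and $\Sigma(Z_a)=(Z_a)_{\rm nRS}\cong\PP^s$, such that the following hold for $D$ general of degree $m$.
\begin{enumerate}
\item $\PD(Z_1\setminus D)=h+\lfloor s/m\rfloor$ if $m\geq3$, while $\PD(Z_1\setminus D)=h+s$ if $m=2$ and $s$ is even.
\item $\min\{\PD(Z_2),\PD(Z_2\cap D)\}\geq h+\lfloor(s-1)/m\rfloor$ if $m\geq2$.
\item $Z_3$ satisfies Poincar\'e duality. If $m=1$ and $s\geq2$, so do $Z_3\cap D$ and $Z_3\setminus D$.
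\end{enumerate}
\end{ithm}

We do not know whether Theorem~\ref{A}(2) and Corollary~\ref{B}(2) hold for $m=2$ and arbitrary $Z$.

\medskip
\noindent{\bf Criteria on $Z$ itself.}
For projective $Z$, let $\uh^{p,q}(Z)=\dim\Gr_F^pH^{p+q}(Z)$ be the Hodge--Du Bois numbers. They determine $\PD(Z)$, whatever the singularities.

\begin{ithm}\label{D}
A projective variety $Z$ of pure dimension $d$ has $\PD(Z)\geq k$ if and only if
\[\uh^{p,q}(Z)=\uh^{q,p}(Z)=\uh^{d-p,d-q}(Z)\quad\text{for all $0\leq p\leq k$ and all $q$}.\]
\end{ithm}

By Corollary~\ref{B}, the diamonds of $Z$ and of one hypersurface section therefore determine $\HRH(Z)$. Likewise, $Z$ is a rational homology manifold if and only if the diamonds of $Z$ and of a general cubic section have these symmetries for all $p,q$.

Finally, the original converse survives in some non-isolated situations, without properness or embeddability.

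\begin{ithm}\label{E}
Every pure dimensional variety satisfies $\HRH(Z)\leq\PD(Z)$. Equality holds if some connected component of $\Sigma(Z)$ has a finite morphism to an abelian variety which maps one of its irreducible components onto a subvariety with finite stabilizer. In particular, equality holds if $\Sigma(Z)$ has an isolated point, or if $Z$ is a closed subvariety of a simple abelian variety.
\end{ithm}

\begin{remark}
Besides \cite{DOR}, the closest results are the following. Park and Popa \cite{PP} characterize projective rational homology manifolds by the symmetry of the diamond when $Z_{\rm nRS}$ is finite. Dirks, Maxim and Olano \cite{DMO} detect $\HRH(Z)$ by Hirzebruch--Milnor classes when $Z$ is a hypersurface with projective singular locus. The symmetries in Theorem~\ref{D} were deduced from higher rationality by Friedman and Laza \cite{FL}.

The proof of Theorem~\ref{A} adapts several known ideas. Working modulo constant sheaves is familiar from Brylinski's Radon transform \cite{Br}. Non-triviality of vanishing cohomology is due to Katz \cite[Exp.~XVIII]{SGA} and Dimca--Saito \cite[Thm.~6]{DS} for smooth varieties; see \cite{PZZ} for asymptotics with perverse coefficients. Differentiating residues goes back to Griffiths \cite{Gr}, and appears in $\Dmod$-module form in \cite{Sch}. The error terms are the classical Hodge-theoretic bounds for complete intersections \cite[Exp.~XI]{SGA}.
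\end{remark}

\noindent{\bf Outline.}
Section~\ref{prelim} translates $\HRH$ and $\PD$ into the language of mixed Hodge modules. In Section~\ref{main}, the two main ingredients are given in \S\ref{monodromy} and \S\ref{residues}. Theorem~\ref{A} and Corollary~\ref{B} are proved in \S\ref{hypersurfaces}, Theorem~\ref{D} in \S\ref{numbers}, and Theorem~\ref{E} in \S\ref{abelian}. Section~\ref{examples} contains the proof of Theorem~\ref{C}.

\section{Preliminaries}\label{prelim}

\subsection{Mixed Hodge modules}
We use Saito's theory \cite{MHP,MHM} with right $\Dmod$-modules, and write $F_q=F^{-q}$ on mixed Hodge structures. For $M\in D^b{\rm MHM}(X)$, set
\[p(M)=\min\{q\mid\Gr^F_q\DR(M)\neq0\},\qquad p(0)=\infty.\]
In local embeddings, $p(M)$ is the least $q$ with $F_q\cH^bM\neq0$ for some $b$; see \cite[\S1]{DOR}.

A \emph{constituent} of $M$ is a Jordan--H\"older factor $P$ of some $\cH^bM$. It is pure and has strict support. Let $\cP$ be its $\Dmod$-module and put $\omega_P=F_{p(P)}\cP$. By the strict support condition, no nonzero section of $\cP$ is supported on a nowhere dense closed subset of $\Supp P$. In particular $\Supp\omega_P=\Supp P$.

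Morphisms are strict for $F$, so $p(M)$ is the minimum of $p(P)$ over the constituents. We call $P$ \emph{leading} if $p(P)=p(M)$, and let $\Sigma(M)$ be the union of the supports of the leading constituents. For $M\neq0$ and $V\subseteq X$ open, we have
\begin{equation}\label{sigma}
p(M|_V)=p(M)\iff V\cap\Sigma(M)\neq\emptyset.
\end{equation}
If $q\leq p(M)$, then $\cH^b\Gr^F_q\DR(M)=F_q\cH^bM$ is an iterated extension of the sheaves $F_q\cP$, where $P$ runs over the factors of $\cH^bM$. If moreover $X$ is projective, then
\begin{equation}\label{global}
F_qH^b(X,M)=\mathbb H^b(X,\Gr^F_q\DR(M)),
\end{equation}
since $\Gr^F\DR$ commutes with proper direct images.

\begin{lemma}\label{push}
For any morphism $f\colon X\to Y$ we have $p(f_*M)\geq p(M)$. If $f$ is a locally closed embedding, then $p(f_*M)=p(M)$ and $\Sigma(f_*M)=\overline{\Sigma(M)}$.
\end{lemma}
\begin{proof}
For varieties that embed in smooth ones, the inequality is \cite[Lem.~3.4]{Park}. The general case follows by taking $Y$ affine and using Mayer--Vietoris triangles for a finite affine cover of $X$. For an embedding, restriction to an open set in which $X$ is closed gives the opposite inequality. Applying this over each open subset of $Y$ and using \eqref{sigma} gives the last claim.
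\end{proof}

\begin{lemma}\label{regular}
Let $P$ be a simple Hodge module on $\PP^N$ with $\dim\Supp P\leq s$. Then $\omega_P(e)$ has no higher cohomology for $e\geq1$, and is globally generated for $e\geq s+1$. If $s\geq1$ and $H^s(\omega_P)=0$, it is globally generated for $e\geq s$.
\end{lemma}
\begin{proof}
The first claim is Kodaira--Saito vanishing \cite[Prop.~2.33]{MHM}. There is no cohomology above degree $s$, so $\omega_P$ is $(s+1)$-regular in the sense of Castelnuovo--Mumford. Under the last hypothesis it is $s$-regular.
\end{proof}

\subsection{The duality morphism}
We recall the following from \cite[\S\S2--3]{DOR}. The morphism $\gamma_Z\colon\QQ_Z^H[d]\to{\rm IC}_Z^H$ and its dual compose to
\[\psi_Z\colon\QQ^H_Z[d]\to\mathbf D(\QQ_Z^H[d])(-d),\]
which induces cap product with the fundamental class. A morphism between these two objects is determined by its restriction to a dense open set. Moreover, $\HRH(Z)\geq k$ if and only if $\Gr^F_{p-d}\DR(\psi_Z)$ is a quasi-isomorphism for all $p\leq k$.

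Let $S_Z$ be the cone of $\psi_Z$. The last criterion and the long exact cohomology sequence give
\begin{equation}\label{levels}
\HRH(Z)=p(S_Z)+d-1,\qquad\PD(Z)=p(R\Gamma(Z,S_Z))+d-1.
\end{equation}
By \eqref{sigma}, we have $\Sigma(Z)=\Sigma(S_Z)$.

If $\QQ_Z[d]$ is perverse, then $\gamma_Z$ is surjective with kernel $K_Z=W_{d-1}(\QQ_Z^H[d])$. The only cohomology modules of $S_Z$ are then
\begin{equation}\label{perverse}
\cH^{-1}S_Z=K_Z,\qquad\cH^0S_Z=\mathbf D(K_Z)(-d).
\end{equation}

\subsection{Transversal hypersurfaces}
Fix $m\geq1$ and an algebraic Whitney stratification of $\PP=\PP^N$ with connected strata. From now on, \emph{constructible} refers to this stratification; the property passes to perverse cohomology and to subquotients. Let $B\subset H^0(\PP,\shO(m))$ be the dense Zariski open set of forms $f$ whose divisor $D=D_f$ is smooth and transversal to all strata. Write $U=U_f$ for the complement, and $i\colon D\to\PP$, $j\colon U\to\PP$ for the inclusions.

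The divisor $D$ is non-characteristic for constructible $M$, so the natural map $i^*M(-1)[-2]\to i^!M$ is an isomorphism. For $P$ simple and constructible there is an exact sequence
\begin{equation}\label{localize}
0\to P\to j_*j^*P\to i_*i^!P[1]\to0,
\end{equation}
whose last term is pure. The middle term has underlying module $\cP(*D)$, with
\begin{equation}\label{poles}
F_q\bigl(\cP(*D)\bigr)=\sum_{r\geq0}F_{q-r}\cP\otimes\shO((r+1)D).
\end{equation}
See \cite[Lem.~2.25 and the proof of Prop.~2.33]{MHM}.

\begin{lemma}\label{translate}
Let $\iota\colon Z\to\PP$ be a locally closed union of strata of pure dimension $d$, and let $M=\iota_*S_Z$. Then
\[\PD(Z\setminus D)=p(R\Gamma(U,M))+d-1,\qquad\PD(Z\cap D)=p(R\Gamma(D,i^!M))+d-1.\]
\end{lemma}
\begin{proof}
The first formula is \eqref{levels} for $Z\setminus D$. Let $i_Z$ be the inclusion of $Y=Z\cap D$ in $Z$. By transversality and duality, $i_Z^!\psi_Z(1)[1]$ is a morphism $\QQ_Y^H[d-1]\to\mathbf D(\QQ_Y^H[d-1])(1-d)$. It agrees with $\psi_Y$ up to sign on a dense open set, hence everywhere. By base change, $R\Gamma(D,i^!M)\cong R\Gamma(Y,S_Y)(-1)[-1]$. The Tate twist lowers $p$ by one, so the second formula is \eqref{levels} for $Y$.
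\end{proof}

\section{Poincar\'e Duality Level}\label{main}

By Lemma~\ref{translate}, we have to bound the increase of $p(M)$ under taking cohomology. The difficulty is that the contributions of different constituents may cancel. We will show that the part which varies with $f$ cannot cancel, and then locate it in the Hodge filtration.

\subsection{Monodromy of hypersurface complements}\label{monodromy}
Let $M$ be constructible. By Thom's first isotopy lemma, the spaces $H^b(U_f,M)$ and $H^b(D_f,i^!M)$ form local systems $\cE^b(M)$ and $\cG^b(M)$ on $B$. They fit in an exact sequence
\begin{equation}\label{les}
\cdots\to H^b(\PP,M)\to\cE^b(M)\to\cG^{b+1}(M)\to H^{b+1}(\PP,M)\to\cdots
\end{equation}
in which $H^\bullet(\PP,M)$ is constant. It arises by pushing the localization triangle of the universal hypersurface forward along $\PP\times B\to B$. Thus, for a complex of mixed Hodge modules, it is a sequence of graded-polarizable variations of mixed Hodge structure.

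Call a local system or variation \emph{unipotent} if the underlying local system is an iterated extension of constant ones. This property is stable under subquotients and extensions.

\begin{lemma}\label{cancel}
\begin{enumerate}
\item If $P$ is a constructible perverse sheaf, then $\cE^b(P)$ is unipotent for $b\neq0$.
\item Let $P$ be a constituent of a constructible $M\in D^b{\rm MHM}(\PP)$, occurring in $\cH^bM$. Every non-unipotent simple subquotient of the variation $\cE^0(P)$ is a subquotient of both $\cE^b(M)$ and $\cG^{b+1}(M)$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $U$ is affine, Artin vanishing gives $H^b(U,P)=0$ for $b>0$ and $H_c^b(U,P)=0$ for $b<0$. So for $b<0$ we have
\[H^{b+1}(D,i^!P)\cong H^{b-1}(D,i^*P)\cong H^{b-1}(\PP,P),\]
and $\cG^{b+1}(P)$ is constant. Now (1) follows from \eqref{les}.

Consequently, modulo the Serre subcategory of unipotent variations, $\cE^0$ is exact on constructible mixed Hodge modules, and $\cE^0(\cH^bM)\cong\cE^b(M)\cong\cG^{b+1}(M)$. This gives (2).
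\end{proof}

\begin{lemma}\label{moving}
Let $P$ be a constructible perverse sheaf with complex coefficients, with $t=\dim\Supp P\geq1$. If $m\geq3$, or if $m=2$ and $t$ is odd, then $\cE^0(P)$ is not unipotent.
\end{lemma}
\begin{proof}
Choose a point $x$ in a $t$-dimensional stratum $X^\circ\subseteq\Supp P$. This stratum is open in the support, and $P|_{X^\circ}=\mathcal K[t]$ for a nonzero local system $\mathcal K$. Choose homogeneous coordinates with $x=(1:0:\dots:0)$ such that $z_a=x_a/x_0$, $1\leq a\leq t$, are local coordinates on $X^\circ$. Put
\[g=z_1^3+z_2^2+\dots+z_t^2\ \text{ if }m\geq3,\qquad g=z_1^2+\dots+z_t^2\ \text{ if }m=2.\]
The monodromy $T$ on the reduced Milnor cohomology of $g$ has eigenvalues $(-1)^{t-1}e^{\pm2\pi\sqrt{-1}/3}$ in the first case, and $-1$ in the second.

Let $\Delta\subset X^\circ$ be an open Milnor ball for $g$, and let $0<\epsilon\ll1$. For a form $f'$ of degree $m$, consider the loop
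\[f_\theta=x_0^m\bigl(g-\epsilon e^{\sqrt{-1}\theta}\bigr)+f'.\]
The complement of $B$ has real codimension at least two, so the loop lies in $B$ for all $f'$ outside a set of measure zero. Take such an $f'$ very small. Smoothness and transversality to $\partial\Delta$ are open conditions, so the sets $\Phi_\theta=\Delta\cap D_{f_\theta}$ form a bundle isomorphic to the Milnor fibration of $g$.

Since $\Phi_\theta$ is open in $D_{f_\theta}\cap\Supp P$, there are morphisms of local systems on the circle
\[H_c^{t-1}(\Phi_\theta)\otimes\mathcal K_x\to H^{-1}(D_{f_\theta},i^*P)\to H^{t-1}(\Phi_\theta)\otimes\mathcal K_x,\]
whose composition forgets supports. By the variation map, $T-1$ factors through $H_c^{t-1}(\Phi_\theta)\to H^{t-1}(\Phi_\theta)$. So the image of the composition contains an eigenvector with eigenvalue different from $1$. The middle term is the fiber of $\cG^1(P)$, which is therefore not unipotent. By \eqref{les}, neither is $\cE^0(P)$.
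\end{proof}

\subsection{Residues and the Hodge filtration}\label{residues}

\begin{proposition}\label{residue}
Let $m\geq3$ and $r\geq0$. Let $P$ be a constituent of a constructible $M\in D^b{\rm MHM}(\PP)$, with $\dim\Supp P\geq1$ and $H^0(\PP,\omega_P((r+1)m))\neq0$. Then, for every $f\in B$,
\[p(R\Gamma(U,M))\leq p(P)+r\quad\text{and}\quad p(R\Gamma(D,i^!M))\leq p(P)+r.\]
\end{proposition}
\begin{proof}
The image of $\cE^0(P)$ in $\cG^1(P)$ is pure and polarizable, hence a direct sum of simple variations. Let $\cV$ be the sum of the non-unipotent ones, and $\rho\colon\cE^0(P)\to\cV$ the projection. Then $\ker\rho$ is unipotent by \eqref{les}. Hodge numbers are constant on $B$, so by Lemma~\ref{cancel}(2) it suffices to show that $F_{p(P)+r}\cV_f\neq0$ for some $f$. Suppose that this space is zero for all $f$.

As $U_f$ is affine, the de Rham complex gives
\[H^0(U_f,P)_\CC=\cP(U_f)/\cP(U_f)\Theta(U_f),\]
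where $\Theta$ is the tangent sheaf. The same description holds in the family over $B$: the flat bundle of $\cE^0(P)$ is the zeroth direct image of $\cP\boxtimes\shO_B$ from $\{(x,f)\mid f(x)\neq0\}$, and its connection is differentiation with respect to $f$.

Let $\sigma$ be a nonzero section of $\omega_P((r+1)m)$. By \eqref{poles}, $\sigma/f^{r+1}$ is a global section of $F_{p(P)+r}(\cP(*D_f))$. Its class thus lies in $F_{p(P)+r}H^0(U_f,P)$, and $\rho[\sigma/f^{r+1}]=0$ for all $f\in B$. Since $\rho$ is flat, differentiating in directions $g_1,\dots,g_n\in H^0(\shO(m))$ gives
\[\rho\Bigl[\frac{g_1\cdots g_n}{f^n}\cdot\frac{\sigma}{f^{r+1}}\Bigr]=0\qquad(n\geq0).\]

Now fix $f$ and put $\tau=\sigma/f^{r+1}\in\cP(U_f)$. It is nonzero because $D_f$ does not contain $\Supp P$. The functions $g_1\cdots g_n/f^n$ span $\shO(U_f)$, and $\Dmod(U_f)=\shO(U_f)+\Dmod(U_f)\Theta(U_f)$. Hence $\rho$ kills the class of every element of $\tau\Dmod(U_f)$.

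Let $\cP'\subseteq\cP$ be the submodule of sections whose restriction to $U_f$ lies in $\tau\Dmod_{U_f}$. It corresponds to a nonzero perverse subsheaf $P'\subseteq P_\CC$, which has the same support as $P$. The composition
\[\cE^0(P')\to\cE^0(P)_\CC\to\cV_\CC\]
vanishes at $f$, hence everywhere. So the first arrow has unipotent image. Its kernel is a quotient of $\cE^{-1}(P_\CC/P')$, which is unipotent by Lemma~\ref{cancel}(1). Thus $\cE^0(P')$ is unipotent, contradicting Lemma~\ref{moving}.
\end{proof}

\subsection{Characterization via hypersurfaces}\label{hypersurfaces}

\begin{theorem}\label{modules}
Let $0\neq M\in D^b{\rm MHM}(\PP)$ be constructible, with $q=p(M)$ and $s=\dim\Sigma(M)$, and let $f\in B$.
\begin{enumerate}
\item Put $r=\lfloor s/m\rfloor$. If $m\geq3$ or $r=0$, then $q\leq p(R\Gamma(U,M))\leq q+r$.
\item Assume $s\geq1$ and put $r=\lfloor(s-1)/m\rfloor$. If $m\geq3$ or $r=0$, then $q\leq p(R\Gamma(D,i^!M))\leq q+r$.
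\end{enumerate}
\end{theorem}
\begin{proof}
The lower bounds follow from Lemma~\ref{push} and \eqref{les}. Put
\[G=\Gr^F_q\DR(M),\qquad G'=\Gr^F_q\DR(j_*j^*M),\qquad G''=\Gr^F_q\DR(i_*i^!M[1]).\]
The functors $j_*j^*$ and $i_*i^![1]$ are exact on constructible modules. By \eqref{localize} and \eqref{poles}, the sheaves $\cH^bG$, $\cH^bG'$ and $\cH^bG''$ are iterated extensions of the sheaves $\omega_P$, $\omega_P(m)$ and $\omega_P(m)/f\omega_P$, respectively. Here $P$ runs over the leading constituents occurring in $\cH^bM$, with multiplicity. By Lemma~\ref{regular} and \eqref{global},
\begin{equation}\label{count}
F_qH^b(U,M)=H^0(\cH^bG'),\qquad\dim F_qH^b(U,M)=\sum_Ph^0(\omega_P(m)).
\end{equation}

(1) Choose a leading constituent $P$ with support of dimension $s$. Since $(r+1)m\geq s+1$, the sheaf $\omega_P((r+1)m)$ has a nonzero section by Lemma~\ref{regular}. If $r=0$, apply \eqref{count}. Otherwise $s\geq m\geq3$, and Proposition~\ref{residue} applies.

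(2) Suppose first that some leading constituent $P$ with positive dimensional support has $H^s(\omega_P)=0$. Since $(r+1)m\geq s$, the sheaf $\omega_P((r+1)m)$ is globally generated. If $m\geq3$, apply Proposition~\ref{residue}.

If $r=0$, then $\omega_P(m)$ is globally generated and its support meets $D$, so it has a section not divisible by $f$. Thus $h^0(\omega_P)<h^0(\omega_P(m))$, and the weak inequality holds for all other leading constituents. Let $P$ occur in $\cH^bM$. By \eqref{count}, $h^0(\cH^bG)<h^0(\cH^bG')$. The restriction map
\[F_qH^b(\PP,M)=\mathbb H^b(G)\to H^0(\cH^bG')=F_qH^b(U,M)\]
factors through $H^0(\cH^bG)$, so it is not surjective. Hence $F_qH^{b+1}(D,i^!M)\neq0$.

Suppose instead that $H^s(\omega_P)\neq0$ for every leading constituent $P$ with positive dimensional support. As $H^s(\omega_P(m))=0$, we get $H^{s-1}(\omega_P(m)/f\omega_P)\neq0$ for each of them. Constituents supported at points do not contribute to $G''$, since $D$ misses those points. So $G''\neq0$, and if $b$ is maximal with $\cH^bG''\neq0$, then $\cH^bG''$ has a quotient with nonzero $H^{s-1}$. Since $\dim\Supp G''\leq s-1$, we conclude that
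\[F_qH^{b+s}(D,i^!M)=\mathbb H^{b+s-1}(G'')=H^{s-1}(\cH^bG'')\neq0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $M=\iota_*S_Z$. By Lemma~\ref{push} and \eqref{levels}, $p(M)=\HRH(Z)+1-d$ and $\dim\Sigma(M)=s$. Now combine Theorem~\ref{modules} and Lemma~\ref{translate}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{B}]
If $Z$ is a rational homology manifold, then $S_Z=0$ and all the levels involved are infinite. Otherwise, (1) follows from Lemma~\ref{push} and Theorem~\ref{A}(2) when $\dim\Sigma(Z)\geq1$. When $\Sigma(Z)$ is finite, $\PD(Z)=\HRH(Z)$ by Theorem~\ref{E} (proved independently in \S\ref{abelian}), and $\PD(Z\cap D)\geq\HRH(Z)$ by Lemmas~\ref{push} and~\ref{translate} and \eqref{les}.

If $Z$ and $Z\cap D$ satisfy Poincar\'e duality, then so does $Z\setminus D$, by Lemma~\ref{translate} and \eqref{les}. Thus (2) follows from Theorem~\ref{A}(1).

For (3), we assume that $m=2$ and $R\Gamma(U,S_Z)=0$, and must show that $K_Z=0$. Let $P$ run over the Jordan--H\"older factors of $K_Z$, of weights $w_P<d$. The factors of $\mathbf D(K_Z)(-d)$ are then the $P(w_P-d)$. Put $e_P(y)=\sum_{b,w}(-1)^b\dim\Gr^W_wH^b(U,P)\,y^w$. By \eqref{perverse},
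\[\sum_P\bigl(y^{2(d-w_P)}-1\bigr)e_P(y)=0.\]
Differentiating at $y=1$ gives $\sum_P(d-w_P)\chi(U,P)=0$. It therefore suffices to show that $\chi(U,P)>0$ for each $P$.

By Lemmas~\ref{cancel}(2) and~\ref{moving}, $t=\dim\Supp P$ is even. The case $t=0$ is clear, so let $t>0$. Let $\cL$ be the rank one local system on $U$ defined by $\sqrt f$. It has monodromy $-1$ around $D$, so transversality gives $j_!(j^*P\otimes\cL)=j_*(j^*P\otimes\cL)$. By Artin vanishing,
\[\chi(U,P)=\chi(U,P\otimes\cL)=\dim H^0(U,P\otimes\cL).\]

This number is independent of $f\in B$. With the notation of the proof of Lemma~\ref{moving}, take $f$ close to $x_0^2(z_1^2+\dots+z_t^2-\epsilon)$. The double cover of $\Delta$ branched along $D$ is the Milnor fiber of a node of even dimension $t$. Its vanishing sphere has self-intersection $\pm2$, and the covering involution reverses its orientation. Hence $H_c^t(\Delta\setminus D,\cL)\to H^t(\Delta\setminus D,\cL)$ is nonzero. After tensoring with $\mathcal K_x$, this map factors through $H^0(U,P\otimes\cL)$, which is therefore nonzero.
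\end{proof}

\subsection{Characterization via Hodge--Du Bois numbers}\label{numbers}
Let $Z$ be projective, with an ample class $\eta$. We use three known facts. The kernel of $H^n(Z)\to{\rm IH}^n(Z)$ is $W_{n-1}H^n(Z)$ \cite{We}. By the definition of $\psi_Z$, the pairing on cohomology is induced by that on intersection cohomology. Finally, intersection cohomology satisfies the hard Lefschetz theorem and the Hodge--Riemann relations \cite[Thm.~5.3.1]{MHP}. The first step below is the argument of \cite[Lem.~3.23]{FL}, and the use of hard Lefschetz is as in \cite{BE}.

\begin{proof}[Proof of Theorem~\ref{D}]
Let $h_n^{a,b}$ be the mixed Hodge numbers of $H^n(Z)$. They are symmetric in $a,b$ and vanish for $a+b>n$. Hence, for every $l$,
\[\sum_{p\leq l}\bigl(\uh^{p,n-p}-\uh^{n-p,p}\bigr)=\sum_{a\leq l}h_n^{a,b}-\sum_{b\geq n-l}h_n^{a,b}=\sum_{a\leq l,\ b<n-l}h_n^{a,b}.\]
Taking $l=0,\dots,k$, we see that the equalities $\uh^{p,q}=\uh^{q,p}$ for $p\leq k$ are equivalent to
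\begin{equation}\label{pure}
\Gr_F^pW_{n-1}H^n(Z)=0\quad\text{for all $p\leq k$ and all $n$}.
\end{equation}

Assume $\PD(Z)\geq k$. Then $\uh^{p,q}=\uh^{d-p,d-q}$ for $p\leq k$. Also \eqref{pure} holds, because $W_{n-1}H^n(Z)$ lies in the kernel of the pairing.

Conversely, assume the symmetries. Let $A^{p,q}$ be the $(p,q)$-part of the image of $H^{p+q}(Z)$ in ${\rm IH}^{p+q}(Z)$. It is a quotient of $\Gr_F^pH^{p+q}(Z)$, and equal to it for $p\leq k$ by \eqref{pure}. Since $\uh^{p,q}=\uh^{d-p,d-q}$, it suffices to show that $A^{p,q}$ and $A^{d-p,d-q}$ are perfectly paired for $p\leq k$.

Suppose that $p\leq k$ and $r=d-p-q\geq0$. By hard Lefschetz and complex conjugation,
\[\uh^{p,q}=\dim A^{p,q}\leq\dim A^{d-q,d-p}=\dim A^{d-p,d-q}\leq\uh^{d-p,d-q}.\]
So equality holds throughout, and $\eta^r\colon A^{p,q}\to A^{d-q,d-p}$ is bijective. The same applies to $(p-1,q-1)$. Thus for $a\in A^{p,q}$ there is $a'\in A^{p-1,q-1}$ with $\eta^{r+1}a=\eta^{r+2}a'$, which says that $a-\eta a'$ is primitive. By induction,
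\[A^{p,q}=\bigoplus_{l\geq0}\eta^l\bigl(A^{p-l,q-l}\cap{\rm IH}_{\rm prim}\bigr).\]
For the form $\langle a,\eta^r\overline b\rangle$ these summands are orthogonal, and each is definite up to a scalar by the Hodge--Riemann relations. So the pairing of $A^{p,q}$ with $A^{d-p,d-q}$ is perfect.

If $p\leq k$ and $p+q>d$, then $d-q<k$. Apply the previous case to $(d-q,d-p)$ and conjugate.
\end{proof}

\begin{remark}
The middle term in Theorem~\ref{D} is needed. Identify two smooth points on the projective cone over an elliptic curve. The resulting surface has $\uh^{0,q}=\uh^{2,2-q}$ for all $q$, but $\uh^{0,1}=1$ and $\uh^{1,0}=0$. So its Poincar\'e duality level is $-1$.
\end{remark}

\subsection{Application of generic vanishing}\label{abelian}
We use \cite[Thm.~D]{PPS}: on an abelian variety $A$, each Hodge graded piece of a polarizable pure Hodge module is a finite direct sum of sheaves $\pi^*\mathcal F\otimes L'$. Here $\pi$ is a quotient homomorphism of $A$ with connected kernel, $\mathcal F$ is M-regular, and $L'\in{\rm Pic}^0(A)$.

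Twist a nonzero summand by a general $L\in{\rm Pic}^0(A)$. If $\ker\pi\neq0$, the result has no cohomology, as $L\otimes L'$ is nontrivial on the fibers of $\pi$. If $\ker\pi=0$, then by M-regularity it has a nonzero section and no higher cohomology.

\begin{proof}[Proof of Theorem~\ref{E}]
The inequality follows from \eqref{levels} and Lemma~\ref{push}. For the equality we may assume that $q=p(S_Z)$ is finite, and must show that $F_qH^\bullet(Z,S_Z)\neq0$.

Let $u$ be the inclusion of $\Sigma=\Sigma(Z)$ and $v$ that of its complement. In the triangle
\[u_*u^!S_Z\to S_Z\to v_*v^*S_Z\xrightarrow{+1},\]
the third term has $p>q$ by \eqref{sigma} and Lemma~\ref{push}. So $u^!S_Z$ and $S_Z$ have the same leading constituents, and $F_qH^\bullet(Z,S_Z)=F_qH^\bullet(\Sigma,u^!S_Z)$.

Let $\alpha\colon\Sigma_0\to A$ be the given finite morphism, and let $G$ be the restriction of $\Gr^F_q\DR(u^!S_Z)$ to $\Sigma_0$. As $\Sigma_0$ is projective, by \eqref{global} it suffices to show that $\mathbb H^\bullet(A,\alpha_*G)\neq0$. The cohomology sheaves of $\alpha_*G$ are iterated extensions of the sheaves $\alpha_*\omega_P$, for the leading constituents $P$ supported in $\Sigma_0$. Each of these is the lowest Hodge piece of the pure module $\alpha_*P$. Thus $\alpha_*\omega_P\otimes L$ has no higher cohomology for general $L$.

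The given irreducible component $X$ of $\Sigma_0$ is the support of one such $P$. Then $\alpha(X)$ is the support of some summand $\pi^*\mathcal F\otimes L'$ of $\alpha_*\omega_P$, so it is stable under $\ker\pi$. Hence $\ker\pi=0$ and $H^0(\alpha_*\omega_P\otimes L)\neq0$. It follows that $\mathbb H^\bullet(A,\alpha_*G\otimes L)\neq0$ for general $L$. By semicontinuity, the same holds for $L=\shO_A$.

For an isolated point of $\Sigma$, take $A=0$. In a simple abelian variety, every proper closed subvariety has finite stabilizer.
\end{proof}

\section{Examples}\label{examples}

\subsection{Families of quadric cones}
Fix $h\geq-1$ and $s\geq1$, and let $T=\PP^s$, with coordinates $t_0,\dots,t_s$. Let $g$ be one of the forms
\[g_1=1,\qquad g_2=t_0^2+\dots+t_s^2,\qquad g_3=t_0t_1,\]
and write $2e$ for its degree. The double cover $\pi\colon\widetilde T=\{z^2=g\}\to T$ has at worst quotient singularities. Write $\pi_*\QQ^H_{\widetilde T}=\QQ^H_T\oplus\mathcal N$. Then $\mathcal N[s]$ is a simple Hodge module with $p(\mathcal N)=-s$. The sheaf underlying $\mathcal N$ is the extension by zero of a rank one local system on $\{g\neq0\}$.

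Consider the bundle of lines in $\shO_T(-e)\oplus\shO_T^{\oplus(2h+4)}$. Let $y$ be the fiber coordinate on the first summand, and $w,x,u_1,v_1,\dots,u_{h+1},v_{h+1}$ those on the others. Define
\[Z=\Bigl\{x^2-g(t)y^2+\sum_{a=1}^{h+1}u_av_a=0\Bigr\},\qquad d=\dim Z=s+2h+3.\]
We identify $T$ with the section of $Z$ on which only $w$ is nonzero. We embed $Z$ by the relative $\shO(1)$ twisted by $\shO_T(1)$, so that $T$ becomes a linear subspace. Let $Z_1,Z_2,Z_3$ correspond to $g_1,g_2,g_3$.

\begin{lemma}\label{defect}
We have $K_Z\cong\mathcal N[s](-h-1)$.
\end{lemma}
\begin{proof}
If $h=-1$, the normalization $\nu$ of $Z$ is the $\PP^1$-bundle over $\widetilde T$ given by $x=zy$, which is a rational homology manifold. It is bijective outside $T$ and restricts to $\pi$ over $T$. So the cone of $\QQ_Z^H[d]\to{\rm IC}_Z^H=\nu_*\QQ^H[d]$ is $\mathcal N[s+1]$, as required.

For any reduced hypersurface in a manifold, $\QQ_Z[d]$ is the kernel of the logarithm of monodromy $\mathsf N$ on unipotent nearby cycles \cite[\S1.2]{DS}. The weight filtration is the monodromy filtration, so $K_Z=\ker\mathsf N\cap\operatorname{im}\mathsf N$. As a perverse sheaf, this is the kernel of $\mathsf N$ on unipotent vanishing cycles. By the Thom--Sebastiani theorem \cite{Ma}, it does not change when $uv$ is added to the equation.

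Our $Z$ is smooth where some $u_a$ or $v_a$ is nonzero. So for every $h$, the perverse sheaf underlying $K_Z$ is locally isomorphic to that of $\mathcal N[s]$. As both have rank one and $T$ is simply connected, they are isomorphic. It remains to find the Hodge type of this rank one variation. Transversally to $T$ at a general point, $Z$ is the cone over a smooth quadric of dimension $2h+2$. The stalk of $K_Z$ is the middle primitive cohomology of that quadric, which is $\QQ(-h-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
By \eqref{perverse} and Lemma~\ref{defect}, the constituents of $S_Z$ are $\mathcal N[s](-h-1)$ and $\mathcal N[s](-h-2)$. Hence $\HRH(Z)=h$ and $\Sigma(Z)=Z_{\rm nRS}=T$.

Let $Y$ be one of $Z$, $Z\setminus D$ and $Z\cap D$. The two constituents differ by a Tate twist, so the lowest Hodge piece in the cohomology of the second cannot be cancelled by the first. By \eqref{levels} and Lemma~\ref{translate},
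\[\PD(Y)=h+\dim(T\cap Y)-\max\{a\mid F^aH^\bullet(T\cap Y,\mathcal N)\neq0\},\]
where the maximum of the empty set is $-\infty$.

(1) Here $\mathcal N=\QQ_T^H$, and $T\setminus D$ has cohomology only in degrees $0$ and $s$. By \cite{Gr}, $F^{s-r}H^s(T\setminus D)$ is a quotient of $H^0(T,\shO((r+1)m-s-1))$, which is zero for $r<\lfloor s/m\rfloor$. So $\PD(Z_1\setminus D)\geq h+\lfloor s/m\rfloor$, with equality for $m\geq3$ by Theorem~\ref{A}. If $m=2$ and $s$ is even, the quadric $T\cap D$ has odd dimension. Then $H^s(T\setminus D)=0$ and $\PD(Z_1\setminus D)=h+s$.

(2) The space $H^\bullet(T,\mathcal N)$ is the middle primitive cohomology of the smooth quadric $\widetilde T$. It is zero or of type $(s/2,s/2)$, so $\PD(Z_2)\geq h+s/2$. Next, $H^\bullet(T\cap D,\mathcal N)$ lies in the middle primitive cohomology of a smooth complete intersection of type $(2,m)$ in $\PP^{s+1}$. By \cite[Exp.~XI, Thm.~2.5]{SGA}, the latter has $F^{s-1-r}=0$ for $r<\lfloor(s-1)/m\rfloor$. This gives the bound for $Z_2\cap D$.

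(3) We have $\{t_0t_1\neq0\}\cong\CC^*\times\CC^{s-1}$, and $\mathcal N$ has monodromy $-1$ on the first factor. Hence $H^\bullet(T,\mathcal N)=0$ and $\PD(Z_3)=\infty$. If $m=1$ and $s\geq2$, then $t_0,t_1$ remain independent on $T\cap D$, and the same argument gives $\PD(Z_3\cap D)=\infty$. Then $\PD(Z_3\setminus D)=\infty$ by \eqref{les}.
\end{proof}

\end{document}
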